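\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathfrak X}
\newcommand{\dv}{\operatorname{div}_{\mathbb H}}
\newcommand{\R}{\mathbb R}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title{H\"older continuity for vectorial variable growth variational problems in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove everywhere regularity for vector-valued local minimizers $u:\Omega\subset\mathbb H_n\to\R^N$ of
\[
\int_\Omega \frac{a(x)}{p(x)}\,|\X u|^{p(x)}\,\mathrm dx ,\qquad n\ge3,\quad N\geq 1,
\]
with no requirement that $p$ be close to $2$ or to the homogeneous dimension. The whole singular range $1<p<2$ is included. We show that
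\begin{enumerate}[(a)]
\item if $a$ and $p$ are constant and $1<p<n^2$, then $\X u\in L^s_{\loc}$ for every $s<n(n+1)$, so that $u\in C^{0,\alpha}_{\loc}$ for every $\alpha<1-2/n$;
\item if $a$ is continuous and $p$ is vanishing log-H\"older continuous with values in $(1,\infty)$, then $u$ is H\"older continuous, with the same exponents on $\{p<n^2\}$.
\end{enumerate}
Statement (a) extends to radial integrands of Orlicz growth. For constant $p$, H\"older continuity also holds on all but finitely many groups of Heisenberg type. The proof rests on a divergence identity which removes the vertical derivative from the Bochner formula and respects the degeneration of ellipticity as $p\to1$.
\end{abstract}

\noindent\textbf{Keywords:} Heisenberg group, $p$-Laplace system, Uhlenbeck structure, variable exponent, everywhere regularity.\smallskip

\noindent\textbf{MSC 2020:} Primary 35B65, 35H20, 35J47; Secondary 35J70, 35J75, 49N60.
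\tableofcontents

\section{Introduction and main results}
Let $\mathbb H_n$ be the Heisenberg group, of homogeneous dimension $Q=2n+2$, and let $\Omega\subset\mathbb H_n$ be open. This article concerns maps $u:\Omega\to\R^N$ which locally minimize
\begin{equation}\label{px}
I[u]=\int_\Omega\frac{a(x)}{p(x)}\,|\X u|^{p(x)}\,\mathrm dx .
\end{equation}
When $a$ and $p$ are constant, they are the weak solutions of the subelliptic $p$-Laplace system
\begin{equation}\label{system}
\dv\big(|\X u|^{p-2}\X u\big)=0 .
\end{equation}
In Euclidean space, the everywhere regularity of such systems goes back to Uhlenbeck \cite{Uh}. The theory of variable exponents was developed by Zhikov \cite{Zhik} and Acerbi--Mingione \cite{AM}, among others. See \cite{GWZ} and \cite{ABD} for recent work in these two directions.

In the Heisenberg group, the scalar case $N=1$ is well understood. After the work of Capogna \cite{Cap} and Mingione--Zatorska-Goldstein--Zhong \cite{MZZ}, the H\"older continuity of $\X u$ for all constant $p$ was proved by Zhong \cite{Zh} and Mukherjee--Zhong \cite{MZ}. Citti--Mukherjee \cite{CM} treated H\"ormander fields of step two. Mallick--Sil \cite{MS}, whose paper is our starting point, extended the theory to scalar minimizers of \eqref{px}. The gradient bound of \cite{Zh}, on which \cite{MS} rests, uses Caccioppoli inequalities for arbitrarily high powers of the vertical derivative $Tu$. These are available because $Tu$ solves a scalar linear equation. For $N\ge2$ it solves a coupled system, and that argument breaks down.

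For general subelliptic systems there is a partial regularity theory, due to Capogna--Garofalo \cite{CG} and F\"oglein \cite{Fog}. Solutions of \eqref{system} are continuous for $p>Q$ by Sobolev embedding, and for $p$ slightly below $Q$ by Gehring's lemma. We know of no result in the literature giving their continuity for all $p$. Our first theorem does so for $n\ge3$, with an exponent that does not deteriorate as $p\to1$.

For $0<q_1\le q_2$, let $\mathcal F(q_1,q_2)$ be the class of $F\in C^1([0,\infty))\cap C^2((0,\infty))$ such that $F(0)=F'(0)=0$ and
\[
F'(t)>0,\qquad q_1\le q(t):=\frac{tF''(t)}{F'(t)}\le q_2\qquad\text{for } t>0 .
\]
For $F(t)=t^p/p$ we have $q\equiv p-1$.

\begin{theorem}\label{thm1}
Let $n\ge3$, $N\ge1$ and $F\in\mathcal F(q_1,q_2)$ with $q_2<n^2-1$. Let $u:\Omega\subset\mathbb H_n\to\R^N$ be a local minimizer of $\int F(|\X u|)$. Then, for every $1\le s<n(n+1)$ and every ball $B_R\subset\subset\Omega$,
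\begin{equation}\label{mainest}
\Big(\fint_{B_{R/2}}|\X u|^s\Big)^{1/s}\le c\,F^{-1}\Big(\fint_{B_R}F(|\X u|)\Big),
\end{equation}
where $c=c(n,q_1,q_2,s)$. Consequently $u\in C^{0,\alpha}_{\loc}(\Omega;\R^N)$ for every $\alpha<1-2/n$.
\end{theorem}

The theorem applies to \eqref{system} for $1<p<n^2$. Since $n^2>Q$ when $n\geq3$, Sobolev embedding covers the remaining exponents. Thus every weak solution of \eqref{system} is locally H\"older continuous, whatever $p\in(1,\infty)$ is. The next result is a vectorial counterpart of \cite[Theorem 1(b)]{MS}.

\begin{theorem}\label{thm2}
Let $n\ge3$ and $N\geq1$. Let $a:\Omega\to(0,\infty)$ be continuous, and let $p:\Omega\to(1,\infty)$ satisfy
\begin{equation}\label{vlog}
\lim_{R\to0}\omega_p(R)\log\frac1R=0 .
\end{equation}
Then every local minimizer $u:\Omega\to\R^N$ of \eqref{px} is locally H\"older continuous. On the open set $\{p<n^2\}$ it is of class $C^{0,\alpha}_{\loc}$ for every $\alpha<1-2/n$.
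\end{theorem}

The method also applies when the centre of the group has higher dimension.

\begin{theorem}\label{thm3}
Let $\mathbb G$ be a group of Heisenberg type with horizontal dimension $2n$ and centre of dimension $m$, where $n\ge200m$. For every $1<p<\infty$ and $N\geq 1$, weak solutions of \eqref{system} on open subsets of $\mathbb G$ satisfy
\[
\X u\in L^s_{\loc},\qquad s=\frac{(n-1)^2}{48m}>2n+2m .
\]
In particular they are locally H\"older continuous.
\end{theorem}

The Radon--Hurwitz bound gives $m\le2\log_2(2n)+1$ (see \cite{Kap}), so only finitely many groups are excluded.

These results fall short of a full subelliptic version of Uhlenbeck's theorem. We do not prove that $\X u$ is bounded, and we make no claim that $1-2/n$ is optimal. The groups $\mathbb H_1$ and $\mathbb H_2$ are not covered.\smallskip

Here is the idea of the proof. Write $\X u=\rho E$ with $|E|=1$, and let $J$ be the complex structure of the horizontal space. The Bochner formula with weight $\rho^\beta$ differs from the Euclidean one by the term $\rho^\beta\langle JE,TE\rangle$. Since $T$ is a sum of commutators, this term can be integrated by parts once more. That device is familiar from Greenleaf's work on the sub-Laplacian \cite{Gr}. In the nonlinear problem, however, it produces the full derivative of $\rho^\beta$, and the control that the system gives on one part of this derivative is lost as $p\to1$.

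We therefore integrate by parts against a skew matrix $W(E)$ in place of $J$. When $N=1$, it is the restriction of $J$ to the maximal complex subspace tangent to the level sets of $u$. This is in the spirit of the tangential identities of Sternberg--Zumbrun \cite{SZ}. The resulting quadratic form turns out to be coercive for all $p\le\beta<n^2$, and Sobolev's inequality then gives the exponent $n(n+1)$. Theorem \ref{thm2} follows by the freezing scheme of \cite{AM,MS}.\smallskip

Sections \ref{sec:not} and \ref{sec:pre} contain notation and auxiliary results. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections \ref{sec:hi}, \ref{sec:ho} and \ref{sec:H}, respectively.

\section{Notations}\label{sec:not}
\begin{itemize}
\item A group of Heisenberg type is $\mathbb G=\R^{2n}\times\R^m$, determined by skew $2n\times2n$ matrices $J^1,\dots,J^m$ with $J^rJ^{r'}+J^{r'}J^r=-2\delta_{rr'}I$. Its left-invariant vector fields are
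\[
X_k=\partial_{x_k}+\tfrac12J^r_{ik}x_i\,\partial_{t_r},\qquad T_r=\partial_{t_r},\qquad [X_k,X_i]=J^r_{ki}T_r .
\]
Its homogeneous dimension is $Q=2n+2m$. The group $\mathbb H_n$ is the case $m=1$, in which we drop the index $r$. We always assume $n\ge2$.

\item Repeated indices $i,k\in\{1,\dots,2n\}$ and $b\in\{1,\dots,N\}$ are summed. So is $r\in\{1,\dots,m\}$, except in statements about a fixed $r$.

\item We write $\X f=(X_1f,\dots,X_{2n}f)$ and $\dv Y=X_kY_k$. An element $\xi\in\R^{N\times2n}$ has rows $\xi^b\in\R^{2n}$, and $J^r\xi$ has rows $J^r\xi^b$. The scalar products of $\R^{N\times2n}$ and of $\R^{2n}$ or $\R^N$ are denoted by $\langle\cdot,\cdot\rangle$ and by a dot, respectively.

\item Balls, H\"older spaces and the modulus of continuity $\omega_p$ refer to the Carnot--Carath\'eodory distance. The horizontal Sobolev spaces are $HW^{1,s}$, and $(f)_B=\fint_Bf$.

\item A local minimizer is a map $u\in HW^{1,1}_{\loc}$ of locally finite energy whose energy cannot be lowered by a compactly supported $HW^{1,1}$ perturbation.
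\end{itemize}

\section{Preliminaries}\label{sec:pre}
\subsection{Function spaces}
We use three standard facts; see \cite{HK} for the first two and \cite{ZG} for the third.
\begin{enumerate}[(P1)]
\item Let $1\le d<Q$ and $d^*=Qd/(Q-d)$. For $f\in HW^{1,d}(B_R)$,
\[
\Big(\fint_{B_R}|f-(f)_{B_R}|^{d^*}\Big)^{1/d^*}\le cR\Big(\fint_{B_R}|\X f|^d\Big)^{1/d}.
\]
The mean may be omitted if $f\in HW^{1,d}_0(B_R)$.
\item Let $0<\alpha<1$. If $\fint_{B_R}|\X f|\le CR^{\alpha-1}$ for all small balls in an open set, then $f\in C^{0,\alpha}_{\loc}$ there. In particular $HW^{1,s}_{\loc}\subset C^{0,1-Q/s}_{\loc}$ for $s>Q$.
\item (Gehring's lemma.) Let $e\ge0$ be integrable, and suppose that for some $d>1$ we have $\fint_{B_{R/2}}e\le C(\fint_{B_R}e^{1/d})^d$ on all balls in an open set. Then $\fint_{B_R}e^{1+\sigma}\le c(\fint_{B_{2R}}e)^{1+\sigma}$ on all balls with $B_{2R}$ in that set, for some $\sigma,c>0$.
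\end{enumerate}

\begin{lemma}\label{divcurl}
If $f,g\in HW^{1,2}_{\loc}$ and $T_rg\in L^2_{\loc}$ for all $r$, then in the sense of distributions
\[
X_k(fX_ig)-X_i(fX_kg)=X_kf\,X_ig-X_if\,X_kg+fJ^r_{ki}T_rg .
\]
\end{lemma}
\begin{proof}
For smooth $g$ this is the product rule. In general, replace $g$ by the group convolution $\varphi_\varepsilon*g$, which commutes with left-invariant derivatives. Every product then converges in $L^1_{\loc}$.
\end{proof}

\subsection{Algebraic lemmas}
Given $E\in\R^{N\times2n}$ with $|E|=1$, define for each fixed $r$ the $2n\times 2n$ matrices
\begin{equation}\label{PMW}
P=E^b\otimes E^b,\qquad M^r=P+J^rP(J^r)^{\mathsf T},\qquad W^r=J^r(I-M^r).
\end{equation}

\begin{lemma}\label{alg}
For each fixed $r$ the following hold.
\begin{enumerate}[(i)]
\item $M^r$ commutes with $J^r$, has trace $2$, and satisfies $0\le P\le M^r\le I$.
\item $W^r=J^r+E^b\otimes J^rE^b-J^rE^b\otimes E^b$. This matrix is skew, has operator norm at most $1$, and
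\[
\tfrac12W^r_{ki}J^{r'}_{ki}=(n-1)\delta_{rr'} .
\]
\item For $\ell,\theta\in\R^{2n}$,
\[
|W^r\ell\cdot\theta|^2\le\big(\ell\cdot(I-P)\ell\big)\big(\theta\cdot(I-M^r)\theta\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For a unit vector $e$, the vectors $e$ and $J^re$ are orthonormal. Hence
\[
e\cdot M^re=\sum_b\big((E^b\cdot e)^2+(E^b\cdot J^re)^2\big)\le1 .
\]
The rest of (i) and the formula for $W^r$ follow from $(J^r)^2=-I$ and $(J^r)^{\mathsf T}=-J^r$. Next,
\[
W^r_{ki}J^{r'}_{ki}=\operatorname{tr}\big((J^{r'})^{\mathsf T}J^r(I-M^r)\big).
\]
This equals $2n-2$ if $r=r'$. It vanishes otherwise, since $(J^{r'})^{\mathsf T}J^r$ is then skew. Finally, (iii) is the Cauchy--Schwarz inequality for the form $I-M^r$, combined with (i).
\end{proof}

\subsection{Subelliptic systems with quadratic growth}
The following lemma is of a well-known type \cite{Cap,CG}. We include a short proof.

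\begin{lemma}\label{quad}
Let $\mathcal A:\R^{N\times2n}\to\R^{N\times2n}$ be Lipschitz, with $\langle\mathcal A(\xi)-\mathcal A(\xi'),\xi-\xi'\rangle\ge\nu|\xi-\xi'|^2$ for some $\nu>0$. If $v\in HW^{1,2}_{\loc}$ solves $\dv\mathcal A(\X v)=0$, then $\X v$ and all $T_rv$ belong to $HW^{1,2}_{\loc}$.
\end{lemma}
\begin{proof}
All norms are local $L^2$ norms, taken on a slightly larger set on the right-hand side. Left translates of $v$ are solutions. So if $\delta$ is the difference of $v$ and a left translate, testing with $\eta^2\delta$ gives
\begin{equation}\label{diffcacc}
\|\X\delta\|\le c\|\delta\| .
\end{equation}
Let $\Delta_h$ be the difference operator of step $h$ in the variable $t_r$. The central element $\exp(hT_r)$ is a product of four horizontal elements of length $|h|^{1/2}$. Hence $\|\Delta_hf\|\le c|h|^{1/2}\|\X f\|$. Together with \eqref{diffcacc}, this gives
\[
\|\Delta_hv\|\le c|h|^{1/2},\qquad\|\Delta_h^2v\|\le c|h|^{1/2}\|\Delta_hv\| .
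\]
Thus $\|\Delta_h^2v\|=O(|h|)$. Summing the identity $2\Delta_h=\Delta_{2h}-\Delta_h^2$ over dyadic steps yields $\|\Delta_hv\|=O(|h|^{3/4})$. Therefore $\|\Delta_h^2v\|=O(|h|^{5/4})$, and a second summation yields $\|\Delta_hv\|=O(|h|)$. So $T_rv\in L^2_{\loc}$, and $\X T_rv\in L^2_{\loc}$ by \eqref{diffcacc}.

The right-invariant fields $\widetilde X_k=X_k-J^r_{ik}x_iT_r$ generate left translations, and we now know that $\widetilde X_kv\in L^2_{\loc}$. By \eqref{diffcacc}, $\X\widetilde X_kv\in L^2_{\loc}$. Hence $\X X_kv\in L^2_{\loc}$.
\end{proof}

\section{Higher integrability}\label{sec:hi}
\subsection{Basic setup}\label{setup}
Call $F\in\mathcal F(q_1,q_2)$ \emph{regular} if $q(t)=1$ for all sufficiently small and all sufficiently large $t$. Let $F$ be regular and let $v\in HW^{1,2}$ be a local minimizer of $\int F(|\X v|)$. Lemma \ref{quad} applies with $\mathcal A(\xi)=F'(|\xi|)\xi/|\xi|$. Thus $\xi:=\X v$ belongs to $HW^{1,2}_{\loc}$, and $T_r\xi=\X T_rv\in L^2_{\loc}$.

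On $\{\xi\ne0\}$ we define
\begin{gather*}
\rho=|\xi|,\qquad E=\frac\xi\rho,\qquad \ell=\frac{\X\rho}\rho,\qquad D_k=X_kE,\qquad\tau_r=\frac{T_rv}\rho,\\
f^b=E^b\cdot\ell,\qquad g_r^b=J^rE^b\cdot\ell,\qquad L^2=|\ell|^2-|f|^2=\ell\cdot(I-P)\ell,\\
\theta^r_k=\langle J^rE,D_k\rangle,\qquad\Theta=\langle J^rE,T_rE\rangle ,
\end{gather*}
where $L\ge0$ and derivatives of $E$ and $\rho$ are given by the chain rule. We write $D^b_{ki}=X_kE^b_i$, and note that $\langle E,D_k\rangle=0$.

With $q=q(\rho)$, the Euler--Lagrange system and the commutation relations say that, almost everywhere on $\{\xi\neq0\}$,
\begin{align}
D^b_{kk}&=-qf^b,\label{EL}\\
D^b_{ki}-D^b_{ik}&=J^r_{ki}\tau^b_r-\ell_kE^b_i+\ell_iE^b_k .\label{comm}
\end{align}
Contracting \eqref{comm} with $E^b_k$, and taking the squared norm of \eqref{comm}, we obtain
\begin{align}
E^b_kD^b_{ki}&=\big((I-P)\ell-\tau^b_rJ^rE^b\big)_i,\label{c1}\\
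|D|^2-D^b_{ki}D^b_{ik}=\tfrac12\sum_{b,k,i}(D^b_{ki}-D^b_{ik})^2&=n|\tau|^2-2\tau\cdot g+L^2 .\label{c2}
\end{align}

Let $\beta:(0,\infty)\to[1,\infty)$ be continuous and equal to $2$ near $0$ and near $\infty$, and put
\begin{equation}\label{weight}
w(t)=\exp\int_1^t\beta(\sigma)\frac{\mathrm d\sigma}\sigma .
\end{equation}
Below, $w$ and $\beta$ are evaluated at $\rho$, so that $\X w=\beta w\ell$. Every expression containing the factor $w$ is extended by zero to $\{\xi=0\}$.

\subsection{Divergence identities}
Set $\lambda=1/(n-1)$. For each fixed $r$, let $\operatorname{div}W^r$ be the vector with components $X_kW^r_{ki}$, and let
\[
K^r=-W^r_{ki}\langle J^rD_k,D_i\rangle .
\]

\begin{proposition}\label{identity}
In the sense of distributions,
\[
\dv\Big(w\Big[(I-P)\ell+qP\ell-2\lambda\sum_rW^r\theta^r\Big]\Big)=w\Phi,
\]
where
\begin{multline}\label{Phi}
\Phi=|D|^2+(\beta-1)L^2+q(\beta-q)|f|^2\\
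+2\lambda\sum_r\big(\beta\,W^r\ell\cdot\theta^r-\operatorname{div}W^r\cdot\theta^r+K^r\big).
\end{multline}
\end{proposition}
\begin{proof}
Consider the three vector fields
\[
V_k=w\big(E^b_iD^b_{ik}-E^b_kD^b_{ii}\big),\qquad U=w\,\tau^b_rJ^rE^b,\qquad Z=w\sum_rW^r\theta^r .
\]
We first explain why their divergences may be computed as if $v$ were smooth. The $k$-th components of $V$ and $Z$ have the form $\langle c_{ki}(\xi),X_i\xi\rangle$ with $c_{ki}=-c_{ik}$. Each $c_{ki}$ is $w(|\xi|)$ times a smooth function homogeneous of degree $-1$. Since $w$ is quadratic near $0$ and near $\infty$, the functions $c_{ki}$ are Lipschitz and vanish at $0$. By Lemma \ref{divcurl}, the divergence is
\[
\langle X_k(c_{ki}(\xi)),X_i\xi\rangle+\tfrac12J^r_{ki}\langle c_{ki}(\xi),T_r\xi\rangle .
\]
This expression involves only the first-order jet of $\xi$ and is the same as in the smooth case. It vanishes almost everywhere on $\{\xi=0\}$. The field $U=T_rv^b\,(w\rho^{-2}J^r\xi^b)$ is a sum of products of two $HW^{1,2}_{\loc}$ functions, so the product rule applies to it.

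The second derivatives of $E$ in $\dv V$ combine into $wE^b_i[X_k,X_i]E^b_k=w\Theta$. Therefore
\[
\dv V=\beta\,\ell\cdot V+w\Big(D^b_{ki}D^b_{ik}-\sum_b(D^b_{kk})^2+\Theta\Big).
\]
By \eqref{EL} and \eqref{c1}, $V=w[(I-P)\ell+qP\ell]-U$. Using \eqref{c2} as well, we get
\[
\dv V=w\big[|D|^2+(\beta-1)L^2+q(\beta-q)|f|^2-n|\tau|^2-(\beta-2)\tau\cdot g+\Theta\big].
\]
Since $\dv(J^r\xi^b)=nT_rv^b$ and $\X T_rv=T_r\xi$,
\[
\dv U=w\big[n|\tau|^2+(\beta-2)\tau\cdot g+\Theta\big].
\]
Finally, because $W^r$ is skew, the second derivatives of $E$ in $\dv Z$ combine into
\[
w\sum_{r,r'}\tfrac12W^r_{ki}J^{r'}_{ki}\langle J^rE,T_{r'}E\rangle=(n-1)w\Theta ,
\]
by Lemma \ref{alg}(ii). Hence
\[
\dv Z=w\Big[(n-1)\Theta-\sum_r\big(\beta\,W^r\ell\cdot\theta^r-\operatorname{div}W^r\cdot\theta^r+K^r\big)\Big].
\]
In $\dv(V+U-2\lambda Z)$ the terms containing $\Theta$ cancel, and the result follows.
\end{proof}

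\subsection{Coercivity}
\begin{definition}
A number $\beta_0>2$ is \emph{admissible} for $\mathbb G$ if, for all $q_1>0$ and $\beta^*<\beta_0$, there is $c=c(n,m,q_1,\beta^*)>0$ such that
\begin{equation}\label{coer}
\Phi\ge c\Big(|\ell|^2+\sum_r|\theta^r|^2\Big)
\end{equation}
at every point where \eqref{EL} and \eqref{comm} hold with $q\ge q_1$ and $1+q\le\beta\le\beta^*$.
\end{definition}

\begin{proposition}\label{key}
If $n\ge3$, then $\beta_0=n^2$ is admissible for $\mathbb H_n$.
\end{proposition}
\begin{proof}
Put $h^b=E^b\cdot\theta$, $\tilde h^b=JE^b\cdot\theta$ and $\vartheta=(\theta\cdot(I-M)\theta)^{1/2}$. Then
\begin{equation}\label{split}
|\theta|^2=\vartheta^2+|h|^2+|\tilde h|^2 .
\end{equation}

\noindent\textbf{Step 1:} \underline{Rewriting $\Phi$.} Contracting \eqref{comm} with $J_{ki}$ and with $(JE^b)_k$ gives
\[
\dv(JE^b)=J_{ki}D^b_{ki}=n\tau^b-g^b,\qquad (JE^b)_kD^b_{ki}=\theta_i+(\tau^b-g^b)E^b_i .
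\]
By \eqref{c1}, the vector with components $E^b_kX_k(JE^b)_i$ is $J(I-P)\ell+\tau^bE^b$. We differentiate the formula for $W$ in Lemma \ref{alg}(ii) and insert these identities together with \eqref{EL}:
\begin{align*}
\operatorname{div}W&=-qf^bJE^b+J(I-P)\ell+\tau^bE^b-(n\tau^b-g^b)E^b-\theta-(\tau^b-g^b)E^b\\
&=W\ell-\theta-qf^bJE^b-(n\tau^b-g^b)E^b .
\end{align*}
The last line uses $W\ell=J(I-P)\ell+g^bE^b$.

Now decompose $D_k=\theta_kJE+C_k$. Each $C_k$ is orthogonal to both $E$ and $JE$. Hence
\[
|D|^2=|\theta|^2+|C|^2,\qquad K=-W_{ki}\langle JC_k,C_i\rangle ,
\]
and
\[
\zeta^b:=J_{ki}C^b_{ki}=n\tau^b-g^b+h^b .
\]
Substituting in \eqref{Phi}, we find
\begin{equation}\label{Phi2}
\Phi=(1+2\lambda)|\theta|^2-2\lambda|h|^2+I_1+I_2+I_3,
\end{equation}
where
\begin{align*}
I_1&=(\beta-1)\big(L^2+2\lambda\,W\ell\cdot\theta\big),\\
I_2&=q(\beta-q)|f|^2+2\lambda q\,f\cdot\tilde h,\\
I_3&=|C|^2+2\lambda K+2\lambda\,\zeta\cdot h .
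\end{align*}

\noindent\textbf{Step 2:} \underline{The terms $I_1$ and $I_2$.} Lemma \ref{alg}(iii) gives $|W\ell\cdot\theta|\le L\vartheta$. Also $q/(\beta-q)\le\beta-1$, because $\beta-q\ge1$. Completing squares,
\begin{equation}\label{I12}
I_1+I_2\ge S-\lambda^2(\beta-1)\big(\vartheta^2+|\tilde h|^2\big),
\end{equation}
with
\[
S=(\beta-1)(L-\lambda\vartheta)^2+q(\beta-q)\Big(|f|-\frac{\lambda|\tilde h|}{\beta-q}\Big)^2 .
\]

\noindent\textbf{Step 3:} \underline{The term $I_3$.} By Lemma \ref{alg}(i) there is an orthonormal basis $e_1,Je_1,\dots,e_n,Je_n$ with $Me_j=\mu_je_j$, $\mu_j\ge0$ and $\sum_j\mu_j=1$. In this basis
\[
W=\sum_j(1-\mu_j)\,(Je_j\otimes e_j-e_j\otimes Je_j).
\]
Let $A_j=(e_j)_kC_k$, $A_j'=(Je_j)_kC_k$ and $H_j=A_j-JA_j'$. Then
\[
K=-2\sum_j(1-\mu_j)\langle A_j,JA'_j\rangle,\qquad\zeta\cdot h=-\sum_j\langle H_j,h\otimes Je_j\rangle .
\]
With $c_j=1+2\lambda(1-\mu_j)$ we obtain
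\begin{equation}\label{CK}
|C|^2+2\lambda K=\frac12\sum_j\Big(c_j|H_j|^2+(2-c_j)|A_j+JA_j'|^2\Big)\ge\frac12\sum_jc_j|H_j|^2 .
\end{equation}
The inequality holds because $2\lambda\le1$ for $n\ge3$.

Each $H_j$ is orthogonal to $E$ and $JE$. The component of $h\otimes Je_j$ orthogonal to these two unit vectors has squared norm
\[
|h|^2-(P\theta\cdot Je_j)^2-(P\theta\cdot e_j)^2 .
\]
Therefore, by Young's inequality and $c_j\le1+2\lambda$,
\[
I_3\ge-2\lambda^2\Big(|h|^2\sum_j\frac1{c_j}-\frac{|P\theta|^2}{1+2\lambda}\Big).
\]
The sum $\sum_j1/c_j$ is a convex function of $(\mu_j)$. It is thus largest at a vertex of the simplex, where it equals $1+(n-1)^2/(n+1)$. Consequently
\begin{equation}\label{I3}
I_3\ge-\Big(\frac2{(n-1)^2}+\frac2{n+1}\Big)|h|^2+\frac{2|P\theta|^2}{n^2-1}\ge-|h|^2+\frac{2|P\theta|^2}{n^2-1},
\end{equation}
where we used $n\ge3$ again.\smallskip

\noindent\textbf{Step 4:} \underline{Conclusion.} Note that $1+2\lambda=\lambda^2(n^2-1)$. Combining \eqref{split}, \eqref{Phi2}, \eqref{I12} and \eqref{I3} gives
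\[
\Phi\ge S+\lambda^2(n^2-\beta)\big(\vartheta^2+|\tilde h|^2\big)+\frac{2|P\theta|^2}{n^2-1} .
\]
We have $|h|^2=P\theta\cdot\theta\le|P\theta||\theta|$. So either $\vartheta^2+|\tilde h|^2\ge|\theta|^2/2$ or $|P\theta|\ge|\theta|/2$. In both cases $\Phi\ge S+c|\theta|^2$. Finally, $\beta-1\geq q_1$ and $q(\beta-q)\ge q_1$, so
\[
|\ell|^2=L^2+|f|^2\le c\,(S+|\theta|^2).
\]
This proves \eqref{coer}.
\end{proof}

\subsection{The integrability estimate}
Let $\kappa=Q/(Q-2)$.

\begin{proposition}\label{iter}
Suppose that $\beta_0$ is admissible for $\mathbb G$, and that $F\in\mathcal F(q_1,q_2)$ with $1+q_2<\beta_0$. Then every local minimizer $u$ of $\int F(|\X u|)$ satisfies \eqref{mainest} for $1\le s<\kappa\beta_0$, with $c=c(n,m,\beta_0,q_1,q_2,s)$.
\end{proposition}
\begin{proof}
We may assume $q_1\le1\le q_2$. Fix $\beta^*\in[1+q_2,\beta_0)$ with $s\le\kappa\beta^*$.\smallskip

\noindent\textbf{Step 1:} \underline{Regular integrands.} Let $F$ and $v$ be as in Section \ref{setup}, with $v\in HW^{1,2}(B_R)$. The class $\mathcal F(q_1,q_2)$ is invariant under $F\mapsto F(\Lambda\,\cdot)$. After a dilation, and after dividing $v$ by a constant $\Lambda$, we may therefore assume that
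\[
R=1,\qquad \fint_{B_1}F(\rho)=F(1).
\]
(If the energy vanishes there is nothing to prove.)

Let $w$ be a weight \eqref{weight} with $1+q(t)\le\beta(t)\le\beta^*$ for all $t$. Test the identity of Proposition \ref{identity} with $\eta^2$, where $\eta\in C_c^\infty(B_1)$. By \eqref{coer},
\[
\int\eta^2w\Big(|\ell|^2+\sum_r|\theta^r|^2\Big)\le c\int|\eta|\,|\X\eta|\,w\Big(|\ell|+\sum_r|\theta^r|\Big).
\]
All integrals are finite, since $w$ is bounded by a multiple of $\rho^2$. Young's inequality gives $\int\eta^2w|\ell|^2\le c\int w|\X\eta|^2$. As $|\X\sqrt w|=\frac\beta2\sqrt w\,|\ell|$, the Sobolev inequality (P1) yields
\begin{equation}\label{step}
\Big(\int\eta^{2\kappa}w^\kappa\Big)^{1/\kappa}\le c\int w\,|\X\eta|^2 .
\end{equation}
The constant does not depend on the particular choice of $\beta(\cdot)$.

Fix $t_0>1$ and $\chi\in C_c((0,\infty))$ with $0\le\chi\le1$ and $\chi=1$ on $[1,t_0]$. Let $w_j$ be the weight corresponding to
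\[
\beta_j=\chi\min\{\kappa^j(1+q),\beta^*\}+(1-\chi)(1+q),\qquad j\ge0 .
\]
These weights are allowed in \eqref{step}. Since $\beta_{j+1}\le\kappa\beta_j$, we have $w_{j+1}\le1+w_j^\kappa$. Moreover,
\[
w_0(t)=\frac{tF'(t)}{F'(1)}\le(1+q_2)\frac{F(t)}{F(1)},
\]
so $\fint_{B_1}w_0\le1+q_2$. Choose $j_0$ with $\kappa^{j_0}\ge\beta^*$. Then $w_{j_0}(t)=t^{\beta^*}$ on $[1,t_0]$. Applying \eqref{step} to $w_0,\dots,w_{j_0}$ on nested balls, we get
\[
\int_{B_{1/2}\cap\{1\le\rho\le t_0\}}\rho^{\kappa\beta^*}\le c ,
\]
with $c$ independent of $t_0$. Letting $t_0\to\infty$ proves \eqref{mainest} for $v$.\smallskip

\noindent\textbf{Step 2:} \underline{Approximation.} Now let $F$ and $u$ be general, and let $B=B_R\subset\subset\Omega$. Choose $\chi_j\in C_c((0,\infty))$ with $0\le\chi_j\le1$ and $\chi_j=1$ on $[1/j,j]$. Define $F_j$ by
\[
F_j(0)=0,\qquad F_j'(1)=F'(1),\qquad \frac{tF_j''(t)}{F_j'(t)}=\chi_j(t)q(t)+1-\chi_j(t).
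\]
Each $F_j\in\mathcal F(q_1,q_2)$ is regular, and $F_j\to F$ in $C^1_{\loc}([0,\infty))$. With $d=1+q_1\le2$, we also have $F_j(t)\ge ct^d-C$ uniformly in $j$.

Let $u_j=\varphi_{\varepsilon_j}*u$, where $\varepsilon_j\to0$. Then $u_j\to u$ in $HW^{1,d}(B)$. Each mollification has bounded horizontal gradient on $B$. So Jensen's inequality shows that, if $\varepsilon_j\to0$ slowly enough,
\[
\limsup_j\int_BF_j(|\X u_j|)\le\int_BF(|\X u|).
\]
Let $v_j$ minimize $\int_BF_j(|\X v|)$ in $u_j+HW^{1,2}_0(B)$. The same upper bound holds for $v_j$. Along a subsequence, $v_j$ converges weakly in $HW^{1,d}(B)$ to some $v\in u+HW^{1,d}_0(B)$.

For $t_0>0$, let $G$ be the convex function equal to $F$ on $[0,t_0]$ and continued by its tangent line beyond $t_0$. By convexity, $F_j(t)\ge G(t)-o(1)(1+t)$. Weak lower semicontinuity, followed by $t_0\to\infty$, gives
\[
\int_BF(|\X v|)\le\int_BF(|\X u|).
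\]
Since $u$ is a local minimizer and $\xi\mapsto F(|\xi|)$ is strictly convex, $v=u$. Step 1 applies to each $v_j$ with the same constant. Passing to the limit, by weak lower semicontinuity on the left, gives \eqref{mainest} for $u$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm1}:} In $\mathbb H_n$ we have $\kappa=(n+1)/n$. Propositions \ref{key} and \ref{iter} give \eqref{mainest} for $s<\kappa n^2=n(n+1)$. H\"older continuity follows from (P2), since $1-Q/s\to1-2/n$ as $s\to n(n+1)$. \qed

\begin{remark}
Suppose that $W$ is replaced by $J$ in the definition of $Z$. The term $W\ell\cdot\theta$ then becomes $J\ell\cdot\theta$, which is not bounded by $L|\theta|$. It would have to be absorbed by $q(\beta-q)|f|^2$, whose coefficient tends to zero as $p\to1$. With $W$, the only cross term involving $f$ outside $I_1$ carries the factor $q$.
\end{remark}

\section{H\"older continuity}\label{sec:ho}
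\noindent\textbf{Proof of Theorem \ref{thm2}:} Fix $x_0\in\Omega$. If $p(x_0)>Q$, then $u$ is H\"older continuous near $x_0$ by (P2). Since $n^2>Q$, it suffices to treat the case $p(x_0)<n^2$.

Put $e=1+|\X u|^{p(x)}$. We work in a ball $B^0\subset\subset\Omega$ centred at $x_0$. We take it so small that $\int_{B^0}e\le1$ and $\gamma_1\le p\le\gamma_2$ on $B^0$, where $1<\gamma_1\le\gamma_2<n^2$ are as close to $p(x_0)$ as we wish. For a ball $B_R\subset B^0$, let $p_-$ and $p_+$ be the minimum and the maximum of $p$ on $\overline{B_R}$. The symbol $\varepsilon(R)$ denotes quantities that tend to zero with $R$, uniformly in the centre of the ball.\smallskip

\noindent\textbf{Step 1:} \underline{A reverse H\"older inequality.} This step is the vectorial form of the higher integrability theorem in \cite{MS}. If $\gamma_1,\gamma_2$ are close enough to $p(x_0)$, there is $d\in(1,\min\{\gamma_1,Q\})$ with $d^*\ge\gamma_2$. Put $d_1=\gamma_1/d>1$.

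Test the Euler--Lagrange system with $\eta^{\gamma_2}(u-(u)_{B_R})$, where $\eta$ is a cut-off function between $B_{R/2}$ and $B_R$. Young's inequality and (P1) give
\[
\fint_{B_{R/2}}e\le c\fint_{B_R}\Big(1+\frac{|u-(u)_{B_R}|}R\Big)^{p_+}\le c\Big(\fint_{B_R}e^{1/d_1}\Big)^{d_1p_+/p_-}.
\]
By \eqref{vlog},
\[
\Big(\fint_{B_R}e^{1/d_1}\Big)^{d_1(p_+-p_-)/p_-}\le\Big(\fint_{B_R}e\Big)^{\omega_p(2R)}\le(cR^{-Q})^{\omega_p(2R)}\le c .
\]
So (P3) applies. Using $\int_{B^0}e\le1$ once more, we find $\sigma>0$ such that
\begin{equation}\label{gehring}
\int_{B_R}e^{1+\sigma}\le cR^{-Q\sigma}\int_{B_{2R}}e\qquad\text{whenever }B_{2R}\subset B^0 .
\end{equation}

\noindent\textbf{Step 2:} \underline{Comparison.} Let $R$ be so small that $\omega_p(2R)\le\sigma/2$. Where $e\le R^{-4Q}$, we have
\[
|\X u|^{p_+}\le R^{-4Q\omega_p(2R)}|\X u|^{p(x)}=(1+\varepsilon(R))|\X u|^{p(x)} .
\]
Elsewhere, $|\X u|^{p_+}\le e^{1+\sigma/2}\le R^{2Q\sigma}e^{1+\sigma}$. Thus \eqref{gehring} gives
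\begin{equation}\label{freeze}
\int_{B_R}|\X u|^{p_+}\le\int_{B_R}|\X u|^{p(x)}+\varepsilon(R)\int_{B_{2R}}e .
\end{equation}
Let $v$ minimize $\int_{B_R}|\X v|^{p_+}$ in $u+HW^{1,p_+}_0(B_R)$. Then
\[
\int_{B_R}|\X v|^{p_+}\le c\int_{B_{2R}}e .
\]
On $B_R$ we have $t^{p(x)}\le t^{p_+}+\omega_p(2R)$ for all $t\ge0$. The minimality of $u$, the continuity of $a/p$ and \eqref{freeze} therefore imply
\begin{equation}\label{gap}
\int_{B_R}\big(|\X u|^{p_+}-|\X v|^{p_+}\big)\le\varepsilon(R)\int_{B_{2R}}e .
\end{equation}
Define
\[
\mathcal D=|\X u|^{p_+}-|\X v|^{p_+}-p_+\big\langle|\X v|^{p_+-2}\X v,\X u-\X v\big\rangle .
\]
This function is nonnegative by convexity. By the equation for $v$, its integral over $B_R$ is the left-hand side of \eqref{gap}. Young's inequality gives $|\X u|^{p_+}\le2\mathcal D+c|\X v|^{p_+}$.\smallskip

\noindent\textbf{Step 3:} \underline{Decay.} Fix $s\in(\gamma_2,n(n+1))$. Apply Theorem \ref{thm1} to $v$ on $B_{R/2}$, with $q_1=\gamma_1-1$ and $q_2=\gamma_2-1$. By H\"older's inequality, for $\varrho\le R/4$,
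\[
\int_{B_\varrho}|\X v|^{p_+}\le c\Big(\frac\varrho R\Big)^{Q-Q\gamma_2/s}\int_{B_R}|\X v|^{p_+}.
\]
Together with Step 2, this yields
\[
\int_{B_\varrho}e\le c\Big[\Big(\frac\varrho R\Big)^{Q-Q\gamma_2/s}+\varepsilon(R)\Big]\int_{B_{2R}}e .
\]
Given $\delta>0$, first fix the ratio $\varrho/R$ small, then take $R$ small, and iterate. We obtain $\fint_{B_\varrho}e\le C\varrho^{-Q\gamma_2/s-\delta}$ for all small balls near $x_0$. Hence
\[
\fint_{B_\varrho}|\X u|\le C\varrho^{-(Q\gamma_2/s+\delta)/\gamma_1}.
\]
The number $(Q\gamma_2/s+\delta)/\gamma_1$ can be made arbitrarily close to $Q/(n(n+1))=2/n$. Now (P2) completes the proof. \qed

\section{Groups of Heisenberg type}\label{sec:H}
\begin{proposition}\label{keyH}
If $n\ge200m$, then $\beta_0=(n-1)^2/(48m)$ is admissible for $\mathbb G$.
\end{proposition}
\begin{proof}
The matrices $J^1E,\dots,J^mE$ are orthonormal. Hence
\[
\sum_r|\theta^r|^2\le|D|^2,\qquad\sum_r|\theta^r|\le\sqrt m\,|D| .
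\]
For each fixed $r$, Lemma \ref{alg} gives
\[
|K^r|\le|D|^2,\qquad|\operatorname{div}W^r|\le(2\sqrt{2n}+2)|D|,\qquad|W^r\ell\cdot\theta^r|\le L|\theta^r| .
\]
Since $n\ge200m$, we have $2\lambda\big(m+2\sqrt{2nm}+2\sqrt m\big)<\frac12$. Thus \eqref{Phi} implies
\[
\Phi\ge\tfrac12|D|^2+(\beta-1)L^2+q(\beta-q)|f|^2-2\lambda\beta\sqrt m\,L|D| .
\]
The vectors $\ell,J^1\ell,\dots,J^m\ell$ are mutually orthogonal and have the same length. By Bessel's inequality, $|f|^2+|g|^2\le|\ell|^2$, that is, $|g|\le L$. Using \eqref{c2}, we deduce
\[
|D|^2\ge\tfrac14\sum_{b,k,i}(D^b_{ki}-D^b_{ik})^2\ge\tfrac12\Big(L^2-\frac{|g|^2}n\Big)\ge\tfrac13L^2 .
\]
Since $\beta\ge1$, it follows that
\[
\Phi\ge\tfrac14|D|^2+\tfrac\beta{12}L^2-2\lambda\beta\sqrt m\,L|D|+q_1|f|^2 .
\]
The quadratic form in $(|D|,L)$ is positive definite exactly when $48m\lambda^2\beta<1$, that is, when $\beta<\beta_0$. This proves \eqref{coer}.
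\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm3}:} Let $\beta_0$ be as in Proposition \ref{keyH}. Since $n\ge200m$, we have $\beta_0>4(n-1)>Q$. If $p\ge\beta_0$, then $\X u\in L^p_{\loc}\subset L^{\beta_0}_{\loc}$. If $p<\beta_0$, Proposition \ref{iter} with $F(t)=t^p/p$ gives $\X u\in L^{\beta_0}_{\loc}$. In both cases $u$ is locally H\"older continuous by (P2). \qed

\end{document}
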